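# A buoyancy law for the inter-species scattering length of an ultracold dipolar mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that the inter-species scattering length $a_{12}$ of a dipolar mixture follows in closed form from equilibrium center-of-mass displacements. A minority cloud immersed in a dipolar condensate feels a force linear in its position. The stiffnesses of this force obey a sum rule that contains neither the atom numbers, nor the cloud sizes, nor the minority scattering length. For a Thomas-Fermi host we bound the remainder non-perturbatively, for any harmonic trap and dipole orientation. For a dilute minority we extend the sum rule to include kinetic energy and quantum fluctuations. For erbium-dysprosium, where $a_{12}$ has been placed between $40\,a_0$ and $350\,a_0$, stiffnesses measured to 10% would give a projected uncertainty of about $5\,a_0$ near the present best value.

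## Introduction

Mixtures of strongly magnetic atoms bring together two superfluids and a long-range, anisotropic dipole-dipole interaction (DDI). They are predicted to show geometry-dependent miscibility [1], binary droplets [2,3] and new supersolids [4]. Degenerate samples have been produced with Er and Dy [5] and, recently, with two Dy isotopes [6,7].

All these phases depend on $a_{12}$, which has to be measured. Politi *et al.* [8] recorded the mean-field shift of the center of mass (COM) in a $^{166}$Er-$^{164}$Dy mixture. By comparing it with numerical ground states of an extended Gross-Pitaevskii (eGP) functional, they obtained $a_{12}=110\,[-70,+240]\,a_0$. This analysis needs both atom numbers and an assumed value of the poorly known Dy scattering length $a_{22}$. The isotope experiments use COM shifts as a qualitative probe of miscibility.

For contact interactions there is a more direct route. An immersed component sees a copy of the host trap, rescaled by the ratio of the couplings [9], and Egorov *et al.* used this fact to measure $a_{12}$ in $^{87}$Rb [10]. The DDI destroys the proportionality, because the potential of a dipolar host depends non-locally on its shape (see e.g. Ref. [11]). Number-independent methods for dipolar condensates have addressed a single species [12].

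In this work we derive the law that replaces this proportionality. It turns the observable of Ref. [8] into an explicit formula for $a_{12}$, with an error bound and without $a_{22}$ or the atom numbers as inputs. We report no measurement or simulation, so the experimental interval itself is not narrowed here.

## Theory

Species 1 (Er) is the host and species 2 (Dy) is the minority. They have densities $n_i$, atom numbers $N_i$ and magnetic moments $d_i$ along a common unit vector $\mathbf e$. The traps are
$$V_1=\tfrac12\,\mathbf r\cdot K_1\mathbf r,\qquad V_2=\tfrac12(\mathbf r-\boldsymbol\Delta_0)\cdot K_2(\mathbf r-\boldsymbol\Delta_0),$$
where $K_i$ has eigenvalues $m_i\omega_{a,i}^2$. The offset $\boldsymbol\Delta_0$ includes the differential gravitational sag.

Species $j$ exerts on species $i$ the mean-field potential $U_{ij}n_j$. The operator $U_{ij}$ multiplies the Fourier component with direction $\hat{\mathbf k}$ by
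$$U_{ij}(\hat{\mathbf k})=\hat{\mathbf k}\cdot\Gamma_{ij}\hat{\mathbf k},\qquad \Gamma_{ij}=(g_{ij}-g^{\rm dd}_{ij})\,\mathbb 1+3g^{\rm dd}_{ij}\,\mathbf e\mathbf e^{T},\tag{1}$$
with $g_{ij}=2\pi\hbar^2a_{ij}(m_i+m_j)/(m_im_j)$ and $g^{\rm dd}_{ij}=\mu_0d_id_j/3$. Since the dipolar strengths factorize,
$$U_{12}=\eta\,U_{11}+\gamma,\qquad \eta=d_2/d_1,\qquad \gamma=g_{12}-\eta\,g_{11}.\tag{2}$$
With $a_{11}$ known, measuring $a_{12}$ amounts to measuring $\gamma$.

The eigenvalues of $\Gamma_{11}$ are $g_\perp=g_{11}-g^{\rm dd}_{11}$ and $g_\parallel=g_{11}+2g^{\rm dd}_{11}$. We assume $g_\perp>0$, as holds for Er. We set $\kappa=\sqrt{g_\parallel/g_\perp}$ and define stretched coordinates $\mathbf r'=(\mathbf r_\perp,r_\parallel/\kappa)$ relative to $\mathbf e$.

We first treat the host in the Thomas-Fermi (TF) approximation. The minority may be in any stationary state, with any $a_{22}$, kinetic energy and single-species Lee-Huang-Yang (LHY) term. We only require $n_2$ and $\nabla n_2$ to be square integrable.

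Let $\bar n$ be the TF profile of the host alone at the same chemical potential, and let $D$ be the region where both $n_1$ and $\bar n$ are positive. We call the minority *immersed with margin $\rho$* if its support stays at a stretched distance of at least $\rho>0$ from the complement of $D$. It then neither reaches the host surface nor opens a cavity. Density tails beyond this region are covered in the Supplemental Material (SM).

## Proposed experiment

The readout is that of Ref. [8]. The mixture equilibrates with the minority COM at $\mathbf s=\boldsymbol\Delta_0+\boldsymbol\Delta_{\rm MF}$. The host is then removed suddenly, and the minority oscillates with amplitude $\boldsymbol\Delta_{\rm MF}$. The new ingredient is a species-selective confinement, which keeps the minority immersed and allows $\boldsymbol\Delta_0$ to point in three independent directions.

Forces within the minority sum to zero. The total force $\mathbf F$ exerted by the host is therefore measured directly:
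$$\mathbf F/N_2=K_2\boldsymbol\Delta_{\rm MF}.\tag{3}$$
In the simplest setting the two traps share their axes and $\mathbf e$ lies along one of them. An offset along axis $a$ then gives the dimensionless stiffness
$$h_a=\frac{m_2\omega_{a,2}^2}{m_1\omega_{a,1}^2}\,\frac{\Delta_{{\rm MF},a}}{\Delta_{0,a}+\Delta_{{\rm MF},a}}.\tag{4}$$

## Results

*Buoyancy law.* Our main result, proved in the SM, holds for any $K_1$, $\mathbf e$ and $a_{12}$. There is a symmetric matrix $H$, independent of $N_1$, $N_2$ and the minority state, such that every immersed minority feels the force
$$\mathbf F=N_2H\mathbf s+\mathbf F_{\rm im}.\tag{5}$$
This matrix obeys the sum rule
$$\boxed{\ \operatorname{tr}(\Gamma_{11}H)=\operatorname{tr}(\Gamma_{12}K_1)\ }\tag{6}$$
The remainder is an image force from the host surface. For every vector $\mathbf v$ it satisfies
$$|\mathbf v\cdot\mathbf F_{\rm im}|\le 0.042\,|\mathbf v'|\,\frac{(\kappa^2-1)^2}{\kappa\,g_\parallel}\,\frac{\gamma^2N_2^2}{\rho^4}.\tag{7}$$
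No expansion in $\gamma$, $N_2$ or the dipolar strength is involved.

Up to this remainder, three independent offsets determine $H$ through Eqs. (3) and (5). Equation (6) then gives
$$\gamma=\frac{\operatorname{tr}[\Gamma_{11}(H-\eta K_1)]}{\operatorname{tr}K_1}.$$
For aligned axes this reads
$$g_{12}=\eta\,g_{11}+\sum_a w_a\,(h_a-\eta),\qquad w_a=(\Gamma_{11})_{aa}\,\frac{\omega_{a,1}^2}{\sum_b\omega_{b,1}^2}.\tag{8}$$
Without the DDI, $h_a=g_{12}/g_{11}$ and the contact result [9,10] is recovered.

At $\gamma=0$ the remainder vanishes for every immersed $N_2$. Each minority atom then displaces exactly $\eta$ host atoms, and $\mathbf F=\eta N_2K_1\mathbf s$ for all dipole orientations. Away from this point, a single axis already brackets the coupling: up to the remainder, $\gamma$ lies between $g_\perp(h_a-\eta)$ and $g_\parallel(h_a-\eta)$.

*Size of the image force.* Equation (7) is a worst-case bound. The leading term can be calculated when the host is a sphere of radius $R$ in stretched coordinates, which we call the matched trap. For a small minority near the center, the value $\gamma_{\rm meas}$ inferred from Eq. (8) obeys, to first order in $N_2$,
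$$\gamma_{\rm meas}-\gamma=-\frac{(\kappa^2-1)(4b_{20}+6b_{21})}{45\,g_\parallel}\,\gamma^2\,\frac{N_2}{N_1}.\tag{9}$$
The coefficients $b_{lm}$ depend only on $\kappa$ and are given in Eq. (S8).

*Beyond Thomas-Fermi.* For $N_2\to0$ the sum rule remains exact within eGP theory, in a local form. Let $\mu^{\rm LHY}_i(n_1)$ be the LHY shift of species $i$, and let $V_Q=-\hbar^2\nabla^2\sqrt{n_1}/(2m_1\sqrt{n_1})$. Let $-H$ be the Hessian of the potential that the host exerts on a minority atom, taken where the host density has its maximum $n_0$. Then Eq. (6) holds with
$$g_{1i}\to g_{1i}+\frac{d\mu_i^{\rm LHY}}{dn_1}\Big|_{n_0},\qquad K_1\to K_1+\nabla\nabla V_Q.\tag{10}$$
This includes the inter-species LHY term, which Ref. [8] omits. The host density enters only through these corrections.

*Erbium-dysprosium.* We express couplings as lengths by dividing them by $4\pi\hbar^2/m_1$. We use $a_{11}=83(3)\,a_0$ [8], an Er dipolar length of $65.5\,a_0$ and $\eta=9.93/6.98=1.423$. Then
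$$g_\perp=17.5\,a_0,\qquad g_\parallel=214\,a_0,\qquad\kappa=3.50,\qquad\gamma=1.006\,(a_{12}-117.4\,a_0).$$
The best value of Ref. [8] corresponds to $\gamma=-7.4\,a_0$, close to the point where the remainder vanishes.

The law also suggests why the upper bound of Ref. [8] is so loose. In that trap $m_2\omega_{z,2}^2/(m_1\omega_{z,1}^2)=1.20$. The single-axis bracket gives $h_z>1.20$ for all $a_{12}\ge114\,a_0$, so buoyancy exceeds the restoring force. A small Dy cloud then floats to the Er surface, where $a_{12}$ acts only through overlapping tails.

As an example of the immersed regime, we take the matched trap with $\mathbf e\parallel y$, which has $\omega_{y,1}=0.44\,\omega_{x,1}=0.44\,\omega_{z,1}$. The weights are $(w_x,w_y,w_z)=(8.0,\,19.2,\,8.0)\,a_0$. For $\omega_{z,1}=2\pi\times60$ Hz and $N_1=6\times10^4$, the host has $R=3.2\ \mu$m and $n_0\simeq3\times10^{20}\,{\rm m^{-3}}$. At $a_{12}=110\,a_0$ the TF stiffnesses are $(1.11,\,1.29,\,1.11)$. With $N_2/N_1=0.01$ the budget is:

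| Contribution | Size ($a_0$) |
|---|---|
| Assumed independent 10% errors on the $h_a$ | 2.8 |
| Uncertainty of $a_{11}$ | 3.4 |
| Image force, bound (7) with $\lvert\mathbf s'\rvert=0.2R$, $\rho=0.5R$ | $<1$ |
| Image force, leading term (9) | 0.003 |
| Quantum pressure (can be subtracted) | 0.7 |
| LHY shift of $\gamma$ (can be subtracted) | 3.4 |

The projected uncertainty is about $5\,a_0$. The image and eGP corrections are derived separately, and we have not bounded their cross terms. We have also neglected the variation of the eGP corrections across the minority cloud.

Immersion is a real restriction. The host mediates an attraction, so the minority has the effective self-coupling $U_{22}-U_{12}^2/U_{11}$. This is about $-50\,a_0$ for $a_{22}=95\,a_0$ and $a_{12}=110\,a_0$. We estimate that kinetic energy then stabilizes a condensed minority only up to $N_2\sim10^2$. Larger samples, including the example above, call for $a_{22}\gtrsim150\,a_0$, for instance near an intra-species resonance. The value of $a_{22}$ need not be known.

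## Conclusions and outlook

We have derived a buoyancy law for dipolar mixtures, together with a sum rule that gives $a_{12}$ from trap frequencies, displacement ratios and the known host interactions. For an immersed minority it replaces the numerical fit of Ref. [8] by a linear formula, and it removes $a_{22}$ from the analysis.

The same result applies to Dy isotope mixtures [6,7] whenever the host has $g_\perp>0$. There $\eta=1$ and $K_2\simeq K_1$, so a dilute minority is confined inside the host for $\gamma<0$ without any species-selective light. Equation (8) could then be used to follow $a_{12}$ along that side of an inter-species resonance.

## Supplemental Material

We write $(f,g)=\int fg\,d\mathbf r$, and $\langle\cdots\rangle$ for the average over unit vectors $\mathbf u$.

### Host profile and sum rule

That a dipolar TF condensate is a parabolic ellipsoid is well known [13,14]. We need a representation that treats $U_{11}$ and $U_{12}$ together and also holds outside the cloud. The approach is similar to the Fourier method of Ref. [15].

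Let $\check f(\mathbf u,t)$ be the integral of $f$ over the plane $\mathbf u\cdot\mathbf r=t$. For any even multiplier $U(\hat{\mathbf k})$, Fourier inversion in polar coordinates gives
$$(Uf)(\mathbf r)=-\frac1{2\pi}\big\langle U(\mathbf u)\,\partial_t^2\check f(\mathbf u,\mathbf u\cdot\mathbf r)\big\rangle .$$
Take $\bar n\propto(1-\mathbf r\cdot\Sigma^{-1}\mathbf r)_+$ with $N$ atoms and $\Sigma$ positive definite. Its plane integral is $(15N/16\sigma)(1-t^2/\sigma^2)_+^2$, where $\sigma^2=\mathbf u\cdot\Sigma\mathbf u$. With $\tau=\mathbf u\cdot\mathbf r/\sigma$,
$$(U\bar n)(\mathbf r)=\frac{15N}{8\pi}\big\langle U\sigma^{-3}(1-3\tau^2)\,\Theta(1-\tau^2)\big\rangle.\tag{S1}$$
Inside the ellipsoid $|\tau|<1$ for all $\mathbf u$, so
$$U\bar n={\rm const}-\tfrac12\,\mathbf r\cdot M[U]\,\mathbf r,\qquad M[U]=\frac{45N}{4\pi}\big\langle U\sigma^{-5}\mathbf u\mathbf u^T\big\rangle.\tag{S2}$$

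The function $\operatorname{tr}(K_1\Sigma)+(15N/2\pi)\langle U_{11}\sigma^{-3}\rangle$ is strictly convex in $\Sigma$. It diverges at infinity. It also diverges as $\det\Sigma\to0$, because $U_{11}\ge g_\perp$ and $\langle\sigma^{-3}\rangle=(\det\Sigma)^{-1/2}$. It therefore has a unique minimum, at which $M[U_{11}]=K_1$.

For this $\Sigma$ and $\mu=(15N/8\pi)\langle U_{11}\sigma^{-3}\rangle$, Eq. (S1) gives
$$\bar\lambda\equiv V_1+U_{11}\bar n-\mu=\frac{15N}{8\pi}\big\langle U_{11}\sigma^{-3}(3\tau^2-1)\,\Theta(\tau^2-1)\big\rangle.\tag{S3}$$
Thus $\bar\lambda\ge0$ and $\bar\lambda\bar n=0$, which are the TF ground-state conditions. Both $\Sigma$ and $\mu$ scale as $N^{2/5}$, so every $\mu>0$ is reached and $M[U]$ does not depend on $N$.

Define $H=M[U_{12}]$. By Eq. (1),
$$\operatorname{tr}(\Gamma_{11}H)=\frac{45N}{4\pi}\big\langle U_{11}U_{12}\,\sigma^{-5}\big\rangle=\operatorname{tr}(\Gamma_{12}K_1),$$
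which is Eq. (6).

Moreover $H=\eta K_1+\gamma M[1]$. The ratio $M[U_{11}]_{aa}/M[1]_{aa}$ is an average of $U_{11}$ with a non-negative weight, so it lies in $[g_\perp,g_\parallel]$. This gives the single-axis bracket.

### Bound at finite minority number

In the mixture the host satisfies
$$\lambda\equiv V_1+U_{11}n_1+U_{12}n_2-\mu\ge0,\qquad\lambda n_1=0.$$
Choose $\bar n$ with the same $\mu$ and define
$$p=U_{11}^{-1}U_{12}n_2,\qquad q=\lambda-\bar\lambda=U_{11}(n_1-\bar n+p).$$
The function $q$ is square integrable and vanishes on $D$. In addition,
$$(q,n_1-\bar n)=-(\lambda,\bar n)-(\bar\lambda,n_1)\le0.$$
Inserting $n_1-\bar n=U_{11}^{-1}q-p$ gives $(q,U_{11}^{-1}q)\le(q,p)$. Since $U_{11}\le g_\parallel$,
$$\|q\|\le g_\parallel\|p\|_{\rm out},\tag{S4}$$
where $\|\cdot\|_{\rm out}$ is the $L^2$ norm on the complement of $D$.

The force is $\mathbf F=-(n_2,\nabla U_{12}n_1)=(\nabla p,U_{11}n_1)$. Let $\bar{\mathbf F}$ be the same expression with $\bar n$ in place of $n_1$. Then
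$$\mathbf F-\bar{\mathbf F}=(\nabla p,q)-(\nabla p,U_{11}p).$$
The last term vanishes because $\nabla U_{11}$ is antisymmetric. Hence
$$|\mathbf v\cdot(\mathbf F-\bar{\mathbf F})|\le g_\parallel\,\|p\|_{\rm out}\,\|\mathbf v\cdot\nabla p\|_{\rm out}.\tag{S5}$$
This inequality does not assume immersion, so it also covers a minority with tails.

For an immersed minority, Eq. (S2) gives $\bar{\mathbf F}=N_2H\mathbf s$. By Eq. (2), $p=\eta n_2+\gamma U_{11}^{-1}n_2$. With $\mathbf k'=(\mathbf k_\perp,\kappa k_\parallel)$,
$$\frac1{U_{11}}=\frac1{g_\perp}-c\,\frac{k_\parallel'^2}{k'^2},\qquad c=\frac{\kappa^2-1}{g_\parallel}.$$
Outside the support of $n_2$ the local terms vanish. There $p=\gamma\,T*n_2$, with the stretched dipolar kernel
$$T(\mathbf r)=-\frac{c}{4\pi\kappa}\,Y(\mathbf r'),\qquad Y=\frac{1-3\cos^2\theta'}{r'^3}.$$

The angular averages of $Y^2$, $|\nabla'Y|^2$ and $(\partial'_\parallel Y)^2$ are $\tfrac45r'^{-6}$, $12\,r'^{-8}$ and $\tfrac{36}7r'^{-8}$. Each transverse derivative therefore contributes $\tfrac{24}7r'^{-8}$, and cross terms average to zero. Integrating over $r'>\rho$ with $d\mathbf r=\kappa\,d\mathbf r'$,
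$$\int T^2d\mathbf r=\frac{c^2}{15\pi\kappa\rho^3},\qquad\int(\mathbf v\cdot\nabla T)^2d\mathbf r\le\frac{9c^2|\mathbf v'|^2}{35\pi\kappa\rho^5}.\tag{S6}$$
By Minkowski's inequality, each norm in Eq. (S5) is at most $|\gamma|N_2$ times the square root of the corresponding integral. Since $3/(\pi\sqrt{525})<0.042$, Eqs. (5) and (7) follow.

### Image force in the matched trap

Here $\Sigma=R^2\Gamma_{11}/g_\perp$, so the host is a spheroid with semi-axes $(R,R,\kappa R)$. Equation (S2) gives, to leading order in $N_2$,
$$\operatorname{tr}K_1=\frac{45N_1g_\perp}{4\pi\kappa R^5}.\tag{S7}$$
It also shows that the ratios $(K_1)_{aa}/\operatorname{tr}K_1=\langle u_a^2\sigma^{-3}\rangle/\langle\sigma^{-3}\rangle$ are the demagnetizing factors of this spheroid. For Er they are $0.0898$ along $\mathbf e$ and $0.455$ across it.

Set $f=n_1-\bar n+\eta n_2$. In linear response $U_{11}f=-\gamma n_2$ inside the host and $f=0$ outside. The motion of the surface enters at higher order, because $\bar n$ vanishes there. Using Eq. (2), the force reduces to $\mathbf F_{\rm im}=-\gamma(n_2,\nabla f)$.

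Introduce $\phi$ through $\nabla^2\phi=\partial_\parallel f$, so that $U_{11}f=g_\perp[f+(\kappa^2-1)\partial_\parallel\phi]$. Then
$$\nabla'^2\phi=-\frac{\gamma}{g_\perp}\partial_\parallel n_2\ \ \text{inside},\qquad\nabla^2\phi=0\ \ \text{outside}.$$
Both $\phi$ and the normal component of $\nabla\phi-\mathbf ef$ are continuous.

As for the magnetostatic modes of a spheroid [16], the two regions share the same angular functions on the surface. Outside, $\phi\propto Q_l^m(\xi)Y_{lm}$ in prolate spheroidal coordinates, with the surface at $\xi_0=\kappa/\sqrt{\kappa^2-1}$. The flux per stretched solid angle is $\kappa R^2\partial_{r'}\phi$ inside and $(\kappa R/\xi_0)(\xi_0^2-1)\partial_\xi\phi$ outside. An interior solution $r'^{-l-1}+b_{lm}r'^l/R^{2l+1}$ therefore has
$$b_{lm}=\frac{l+1-\Lambda_{lm}}{l+\Lambda_{lm}},\qquad\Lambda_{lm}=-\frac{\xi_0^2-1}{\xi_0}\,\frac{d\ln|Q_l^m|}{d\xi}\Big|_{\xi_0}.\tag{S8}$$

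The regular part of the Green function of $-\nabla'^2$ is
$$G(\mathbf r',\mathbf s')=\sum_{lm}\frac{b_{lm}(r's')^l}{(2l+1)R^{2l+1}}\,Y_{lm}(\hat{\mathbf r}')Y^*_{lm}(\hat{\mathbf s}').$$
A point-like minority at $\mathbf s$ produces the regular potential $\phi=-(\gamma N_2/g_\parallel)\,\partial G/\partial s'_\parallel$. Hence $\mathbf F_{\rm im}=-\nabla_{\mathbf s}W$, where
$$W=\frac{c\gamma^2N_2^2}{2\kappa}\,\frac{\partial^2G}{\partial r'_\parallel\partial s'_\parallel}\bigg|_{\mathbf r'=\mathbf s'}=\frac{c\gamma^2N_2^2}{8\pi\kappa R^5}\Big[b_{10}R^2+4b_{20}s_\parallel'^2+3b_{21}s_\perp^2+O(s'^4/R^2)\Big].$$
This changes the measured $\operatorname{tr}(\Gamma_{11}H)$ by $-g_\perp c\gamma^2N_2(8b_{20}+12b_{21})/(8\pi\kappa R^5)$. Dividing by Eq. (S7) gives Eq. (9).

For Er, $\xi_0=1.0436$, $\Lambda_{20}=1.138$ and $\Lambda_{21}=1.431$, so $b_{20}=0.594$ and $b_{21}=0.457$. The bias is $-0.0060\,(\gamma^2/a_0)\,N_2/N_1$.

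### Kinetic energy and quantum fluctuations

For $N_2\to0$ the host obeys
$$V_1+V_Q+U_{11}n_1+\mu_1^{\rm LHY}(n_1)=\mu,$$
and it exerts the potential $U_{12}n_1+\mu_2^{\rm LHY}(n_1)$ on a minority atom. At the density maximum $\nabla n_1=0$, so
$$\nabla\nabla\mu_i^{\rm LHY}=\frac{d\mu_i^{\rm LHY}}{dn_1}\,\nabla\nabla n_1.$$
Denote the replacements of Eq. (10) by a tilde. At that point,
$$\tilde K_1=-\nabla\nabla\tilde U_{11}n_1,\qquad H=-\nabla\nabla\tilde U_{12}n_1.$$
Equation (1) implies $\operatorname{tr}(\tilde\Gamma_{ij}\nabla\nabla)=\nabla^2\tilde U_{ij}$, and Fourier multipliers commute. Therefore
$$\operatorname{tr}(\tilde\Gamma_{11}H)=-\nabla^2\tilde U_{11}\tilde U_{12}n_1=\operatorname{tr}(\tilde\Gamma_{12}\tilde K_1),$$
whatever the shape of the host.

To leading order the corrections can be evaluated on the TF profile. With $S=\Sigma^{-1}$,
$$\nabla\nabla V_Q=\frac{\hbar^2}{m_1}\big[(\operatorname{tr}S)\,S+S^2\big].$$
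In the example, $\operatorname{tr}(\Gamma_{12}\nabla\nabla V_Q)/\operatorname{tr}K_1=0.7\,a_0$.

For equal masses, a good approximation for Er-Dy, the LHY energy density is [2,3]
$$\frac{8m^{3/2}}{15\pi^2\hbar^3}\big\langle\nu_+^{5/2}+\nu_-^{5/2}\big\rangle,$$
where $\nu_\pm$ are the eigenvalues of the matrix $U_{ij}(\mathbf u)\sqrt{n_in_j}$. For $n_2\to0$ one has $\nu_+\simeq U_{11}n_1+U_{12}^2n_2/U_{11}$ and $\nu_-=O(n_2)$. Hence
$$\frac{d\mu_i^{\rm LHY}}{dn_1}=\frac{2m^{3/2}\sqrt{n_1}}{\pi^2\hbar^3}\big\langle U_{1i}^2\,U_{11}^{1/2}\big\rangle.$$
At $n_0=3\times10^{20}\,{\rm m^{-3}}$ and $a_{12}=110\,a_0$, this adds $7.5\,a_0$ to $g_{11}$ and $14.1\,a_0$ to $g_{12}$. The two shifts largely cancel in $\gamma$, which changes by $3.4\,a_0$.
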